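\documentclass[11pt,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Level-spacing distributions of the $\beta$-ensembles:\\
convergent series for all $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bulk level-spacing distributions $P_n(s)$ of random matrix theory
are expanded to all orders in the spacing $s$, for any number $n$ of
intermediate levels and any repulsion parameter $\beta>0$. The
coefficients are explicit finite sums over partitions. The series
converge for all $s>0$, after grouping of terms if $\beta$ is a
Liouville number. Truncation at order $M$ leaves an error of at most
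$s^{-2}(Cs/\sqrt M)^M$ for $s\le\sqrt M/C$, uniformly in $n$. Logarithms
can occur only for non-integer rational $\beta$, and for integer $\beta$
the distributions are entire functions. The same results hold for the
pair correlation function.
\end{abstract}

\section{Introduction}

The distribution of distances between levels is among the oldest and
most widely used predictions of random matrix theory
\cite{Dyson,Mehta,ForBook}. In the bulk of the spectrum it depends on a
single parameter $\beta$, which measures the repulsion between levels.
The Gaussian Orthogonal, Unitary and Symplectic Ensembles (GOE, GUE and
GSE) correspond to $\beta=1$, $2$ and $4$. The bulk limit exists for
every $\beta>0$, is the same for the circular and the Gaussian ensembles,
and is known as the $\mathrm{Sine}_\beta$ process \cite{KS,VV,Nakano}.

For the classical values of $\beta$, the distribution $P_n(s)$ of two
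levels with $n$ others between them can be written in terms of Fredholm
determinants and Painlev\'e transcendents \cite{JMMS,BTW}. In this way,
Grimm \cite{Grimm} expanded the GUE distributions up to order $s^{50}$.
Complete series with determinantal coefficients are due to Mehta
\cite{Mehta92}. Series over partitions for the Painlev\'e~V tau function
were found later \cite{GIL,LNR}, and the determinants can be evaluated
numerically to high precision \cite{Bornemann}.

These methods do not apply to other values of $\beta$, where the
available results on small distances mainly concern correlation
functions. There are integral formulas for even and for rational $\beta$
\cite{For92,Ha}, and a convergent power series for the pair correlation
function for even $\beta$ \cite{QV}. For arbitrary $\beta$, Assiotis and
Najnudel \cite{AN} obtained the leading term of the correlation functions
when their arguments merge. Fang then found the first correction, which
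for two points is logarithmic at $\beta=1/2$ \cite{Fang1,Fang2}, and a
fourth-order term in a restricted range of $\beta$ \cite{Fang3}. Li, Qu,
Valk\'o and Vir\'ag \cite{LQVV} proved that the pair correlation function
is analytic in $\beta$. To our knowledge, no expansion to all orders has
been obtained for general $\beta$, even as an asymptotic series.

In this paper we derive the complete expansion of $P_n(s)$ for all $n$
and all $\beta>0$, and we prove that it converges to $P_n(s)$ on the whole
half-line. The starting point is a finite number $N$ of levels. There we
use the contour relations of Dotsenko and Fateev \cite{DF}. Mimachi
\cite{Mimachi} solved the associated connection problem, and Forrester
and Rains \cite{FR} used it to obtain power series for the Jacobi ensemble
at fixed $N$. The separation into near and far levels is that of Forrester
and Keating \cite{FK}, and expanding Dotsenko--Fateev integrals in Jack
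polynomials is a known device in conformal field theory \cite{IO}. Two
further difficulties have to be overcome in the bulk. The expansion must
be controlled uniformly in $N$, and its coefficients have poles at
rational $\beta$, which produce small denominators for every real
$\beta$. We deal with the second difficulty by making $\beta$ complex.

Sections~\ref{sec:def} and \ref{sec:ser} contain the definitions and the
result. It is proved in Sections~\ref{sec:fin}--\ref{sec:res}, which are
followed by some concluding remarks. The first terms of the series are
worked out in Appendix~\ref{app:lead}, and the coefficients are estimated
in Appendix~\ref{app:est}.

\section{Level-spacing distributions}
\label{sec:def}

We write $g=\beta/2$. The circular ensemble consists of $N$ angles with
joint density proportional to
$\prod_{j<k}|e^{\ii\theta_j}-e^{\ii\theta_k}|^{2g}$. Let $E^{(N)}_n(s)$
be the probability that exactly $n$ of them lie in $(0,2\pi s/N)$, so that
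$s$ is measured in mean spacings. The limit $E_n(s)$ as $N\to\infty$ is
the corresponding probability for the $\mathrm{Sine}_\beta$ process of
unit density \cite{KS}. The spacing distributions and the pair correlation
function are
\begin{equation}
P_n(s)=\frac{d^2}{ds^2}\sum_{j=0}^{n}(n-j+1)E_j(s),\qquad
R_2(s)=\sum_{n\ge0}P_n(s).
\end{equation}
Since $\sum_jE^{(N)}_j=1$ and $\sum_j jE^{(N)}_j=s$, we have
$P_n=G_n''$, where $G_n$ is the limit of
\begin{equation}
G^{(N)}_n(s)=\sum_{j=n+2}^{N}(j-n-1)E^{(N)}_j(s).
\label{eq:G}
\end{equation}
Thus only probabilities $E_j^{(N)}$ with $j\ge2$ are needed. They are
ratios of convergent integrals, with a non-vanishing denominator
(Eq.~(\ref{eq:Z}) below), and are holomorphic in $g$ for $\re g>0$.

We need some standard facts about the Jack polynomials $J_\kappa$ with
parameter $\alpha=1/g$ \cite{Stanley,Macdonald}. Here $\kappa$ is a
partition of size $|\kappa|$. We regard $J_\kappa$ as a polynomial in the
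power sums $p_r$ and write $J_\kappa(u)$ for its value at $p_r=u_r$. The
sequence of power sums of $\xi_1,\dots,\xi_m$ is denoted by $p(\xi)$, and
$J_\kappa(N)$ is the value when all $u_r=N$. The coefficients of
$J_\kappa$ are polynomials in $\alpha$ of degree at most $|\kappa|$
\cite{KnopSahi}, and
\begin{align}
&\sum_\kappa t^{|\kappa|}\frac{J_\kappa(u)J_\kappa(v)}{j_\kappa}
=\exp\Big(g\sum_{r\ge1}\frac{u_rv_r}{r}\,t^r\Big),
\label{eq:cauchy}\\
&J_\kappa(N)=\prod_{(i,j)\in\kappa}\big(N-i+1+\alpha(j-1)\big).
\label{eq:JN}
\end{align}
The norm $j_\kappa$ is the product of
$(\alpha a+l+1)(\alpha a+l+\alpha)$ over the cells of $\kappa$, where $a$
and $l$ are the arm and leg lengths of the cell.

Let $\langle\,\cdot\,\rangle_{m;b}$ be the normalized average over
$[0,1]^m$ with weight
$\prod_j[\xi_j(1-\xi_j)]^{b-1}|\Delta(\xi)|^{2g}$, where $\Delta$ is the
Vandermonde product. The total weight is Selberg's integral
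\begin{equation}
S_m(b)=\prod_{j=0}^{m-1}
\frac{\Gamma(b+gj)^2\,\Gamma(1+g(j+1))}{\Gamma(2b+g(m+j-1))\,\Gamma(1+g)}.
\end{equation}
With $(x)_\kappa=\prod_{(i,j)\in\kappa}(x-g(i-1)+j-1)$, Kadell's formula
\cite{Kadell} reads
\begin{equation}
\big\langle J_\kappa(p(\xi))\big\rangle_{m;b}
=J_\kappa(m)\,\frac{(b+g(m-1))_\kappa}{(2b+2g(m-1))_\kappa}.
\label{eq:kadell}
\end{equation}
It evaluates the average of any symmetric polynomial.

\section{Series expansions}
\label{sec:ser}

The series is a sum over the number $m\ge2$ of levels that come close to
each other. Each $m$ carries an exponent and an amplitude,
\begin{equation}
e_m=m+gm(m-1),\qquad
c_m=\frac{(2\pi g)^{gm(m-1)}}{m!}\prod_{j=0}^{m-1}
\frac{\Gamma(1+gj)^3\,\Gamma(1+g(j+1))}
{\Gamma(1+g(m+j))\,\Gamma(2+g(m+j-1))},
\label{eq:cm}
\end{equation}
and a power series $B_m(s)=\sum_{k\ge0}B_{m,k}s^k$, defined order by
order by
\begin{equation}
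B_m(s)=\Big\langle e^{2\pi\ii gs\,p_1(\xi)}
\sum_\kappa(2\pi\ii s)^{|\kappa|}\,
\frac{(-gm)_\kappa}{(-2gm)_\kappa}\,
\frac{J_\kappa(-2p(\xi))}{j_\kappa}\Big\rangle_{m;1}.
\label{eq:B}
\end{equation}
By Eq.~(\ref{eq:kadell}), $B_{m,k}$ is $(2\pi\ii)^k$ times a rational
function of $g$ with rational coefficients, given by a finite sum. We
have $B_{m,0}=1$, and we shall see that $B_{m,k}=0$ for odd $k$.

The dependence on $n$ is purely trigonometric. Put
$[j]!=\prod_{\nu=1}^{j}\sin(\pi g\nu)$ and
$\qb{j}{l}=[j]!/([l]!\,[j-l]!)$. For $2\le n\le m$ let
\begin{equation}
A_{m,n}=(-1)^{m-n}\,\frac{[m]!\,[m+n-2]!}{[n]!\,[2m-2]!}
\sum_{l=0}^{m-n}\qb{m-1}{l}\qb{m-1}{m-n-l},
\label{eq:A}
\end{equation}
and for $n\ge0$ let $W_{m,n}=\sum_{j=n+2}^{m}(j-n-1)A_{m,j}$, which
vanishes for $m<n+2$. The terms of the expansion of $P_n$ are
\begin{equation}
T_{m,k}(s;g)=W_{m,n}\,c_m\,B_{m,k}\,\frac{d^2}{ds^2}\,s^{e_m+k}.
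\label{eq:T}
\end{equation}
They are meromorphic for $\re g>0$, with poles only at rational $g$.

\begin{theorem}
Let $\beta>0$, $g_0=\beta/2$ and
$\Lambda=\{m+g_0m(m-1)+k:\ m\ge2,\ k=0,2,4,\dots\}$.
\begin{enumerate}
\item[(a)] For $\lambda\in\Lambda$ and $n\ge0$, the limit
\begin{equation}
\lim_{g\to g_0}\ \sum_{m+g_0m(m-1)+k=\lambda}T_{m,k}(s;g)
=s^{\lambda-2}\,Q_{n,\lambda}(\ln s)
\label{eq:Q}
\end{equation}
exists, and $Q_{n,\lambda}$ is a polynomial. It is a constant if $\beta$
is irrational or an integer.

\item[(b)] There is a constant $C$, depending only on $\beta$, such that
\begin{equation}
\Big|P_n(s)-\sum_{\lambda\in\Lambda,\ \lambda<M}
s^{\lambda-2}Q_{n,\lambda}(\ln s)\Big|
\le\frac1{s^2}\Big(\frac{Cs}{\sqrt M}\Big)^{M}
\label{eq:err}
\end{equation}
for all $n\ge0$, all real $M\ge1$ with
$\operatorname{dist}(M,\Lambda)\ge e^{-\sqrt M}$, and all
$0<s\le\sqrt M/C$. Every sufficiently distant unit interval contains such
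an $M$, so these partial sums converge to $P_n(s)$ for every $s>0$. Unless
$\beta$ is a Liouville number, the series over $\Lambda$ converges
absolutely.

\item[(c)] For integer $\beta$, $P_n(s)=\sum_kp_{n;k}s^k$ is an entire
function, and $|p_{n;k}|\le(C/\sqrt k)^k$ for $k\ge1$.

\item[(d)] For each $s>0$, $P_n(s)$ extends holomorphically to
$\re\beta>0$.
\end{enumerate}
All statements remain true for $R_2$, with $W_{m,n}$ replaced by
$\sum_nW_{m,n}$.
\end{theorem}

For irrational $\beta$ the exponents are distinct and no limit is needed.
The expansion is then simply
\begin{equation}
P_n(s)=\frac{d^2}{ds^2}\sum_{m\ge n+2}W_{m,n}\,c_m\,s^{e_m}B_m(s),
\end{equation}
with terms ordered by increasing exponent. The polynomials of
Ref.~\cite{Grimm} are the partial sums for $\beta=2$ and $M=52.5$.
Statement (d) for $R_2$ recovers the analyticity proved in
Ref.~\cite{LQVV}.

\section{Contour integration}
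\label{sec:fin}

We begin with an exact formula for fixed $N$. It is convenient to
introduce an auxiliary parameter $b$, which will be set to $1$ in the
end, and to abbreviate
\begin{equation}
a=1-b-g(N-1),\qquad \delta=b-1+gm,\qquad
\epsilon_m=m(2b-1)+gm(m-1).
\end{equation}
With $u_r=-2p_r(\xi)-(b-1)/g$, we define the power series
\begin{equation}
f_m(t)=\Big\langle\prod_{j=1}^m(1-t\xi_j)^{a-1}
\sum_\kappa t^{|\kappa|}\frac{(-\delta)_\kappa}{(-2\delta)_\kappa}\,
\frac{J_\kappa(N-m)J_\kappa(u)}{j_\kappa}\Big\rangle_{m;b}.
\label{eq:f}
\end{equation}

\begin{proposition}
Let $\re g>0$, $g\notin\mathbb Q$, $b=1$ and $2\le n\le N$. Put
$t=1-e^{-2\pi\ii s/N}$ and $s_N=Nt/(2\pi\ii)$. If all $f_m$ converge in a
disc $|t|<t_0\le1$, then for $0<2\pi s/N<t_0$
\begin{equation}
E^{(N)}_n(s)=\sum_{m=n}^{N}A_{m,n}\,c_m\,K_{m,N}\,s_N^{\,e_m}f_m(t),
\label{eq:fin}
\end{equation}
where
\begin{equation}
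K_{m,N}=\prod_{j=0}^{m-1}\Big(1-\frac jN\Big)
\frac{\Gamma(1+g(N+j))}{\Gamma(1+g(N-j))\,(gN)^{2gj}}.
\label{eq:K}
\end{equation}
\end{proposition}

\begin{proof}
For $\re b>0$ and $\re g>0$, let $Z_n(\phi)$ be the integral of
\begin{equation}
\prod_j\big|(e^{\ii\theta_j}-1)(e^{\ii\theta_j}-e^{\ii\phi})\big|^{b-1}
\prod_{j<k}|e^{\ii\theta_j}-e^{\ii\theta_k}|^{2g}
\end{equation}
over $0<\theta_1<\dots<\theta_n<\phi<\theta_{n+1}<\dots<\theta_N<2\pi$.
At $b=1$ we have \cite{ForBook}
\begin{equation}
E^{(N)}_n(s)=\frac{Z_n(2\pi s/N)}{Z},\qquad
Z=\frac{(2\pi)^N\,\Gamma(1+gN)}{N!\,\Gamma(1+g)^N}.
\label{eq:Z}
\end{equation}
Let $\Omega$ be the set of these $(b,g)$ for which neither $g\nu$ nor
$2b+g\nu$ is an integer for $1\le\nu\le2N$. It is open and connected,
being the complement of a locally finite union of complex lines.

\emph{Step 1: passage to the real line.} For $\im\zeta>0>\im\omega$, let
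$Y_n(\zeta,\omega)$ be the integral of
\begin{equation}
\prod_j|x_j(1-x_j)|^{b-1}(1-\zeta x_j)^{a-1}(1-\omega x_j)^{a-1}\,
|\Delta(x)|^{2g}
\end{equation}
over real $x_1<\dots<x_N$ with exactly $n$ points in $(0,1)$, using
principal branches. By the choice of $a$, the integrand decays like
$x_j^{-2}$ in each variable, and $Y_n$ is holomorphic in $(\zeta,\omega)$.
For $\rho>0$, the substitution $x=\rho y/(1-y+\rho y)$ preserves $(0,1)$
and multiplies $1-\zeta$ and $1-\omega$ by $\rho$. Where $1-y+\rho y<0$,
the two complex factors acquire opposite phases. The powers of
$|1-y+\rho y|$ cancel, and a factor $\rho^{N(1-a)}$ remains. Hence $Y_n$
is homogeneous,
\begin{equation}
Y_n(\zeta,\omega)=(1-\omega)^{N(a-1)}y_n(t),\qquad
1-t=\frac{1-\zeta}{1-\omega},
\end{equation}
with $y_n$ holomorphic for $-2\pi<\arg(1-t)<0$. Now take
$1-\zeta=e^{-\ii\phi/2}$ and $\omega=\bar\zeta$. The substitution
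$e^{\ii\theta}=(1-\omega x)/(1-\zeta x)$ maps $(0,1)$ to $(0,\phi)$ and
gives
\begin{equation}
Z_n(\phi)=\big(2\sin\tfrac\phi2\big)^{\epsilon_N}
e^{\ii N(a-1)\phi/2}\,y_n(1-e^{-\ii\phi}).
\label{eq:Zy}
\end{equation}
In particular, $Z_n$ is real analytic on $(0,2\pi)$.

\emph{Step 2: reduction to power series.} Suppose that $(b,g)\in\Omega$
is real and that $a>0$. Since $a<1$, we can let $\omega\to0$ along the
imaginary axis by dominated convergence, so $y_n(t)=Y_n(t,0)$ for
$\im t>0$. For $0<t<1$, let $I(l,n,r,h)$ be the integral of
$\prod_j|x_j(1-x_j)|^{b-1}|1-tx_j|^{a-1}|\Delta(x)|^{2g}$ over ordered
configurations with $l$, $n$, $r$ and $h$ points in
\[
(-\infty,0),\qquad(0,1),\qquad(1,1/t),\qquad(1/t,\infty).
\]
These integrals converge, the decay being $|x_j|^{-1-a}$. As
$|1-tx|^{a-1}\le|1-x\re t|^{a-1}$, dominated convergence also gives
\begin{equation}
y_n(t+\ii0)=\sum_{l+r+h=N-n}e^{-\ii\pi(a-1)h}\,I(l,n,r,h).
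\label{eq:bv}
\end{equation}

Fix $N-1$ points with occupation numbers $l,n,r,h$, and continue the
integrand in the remaining variable to the upper or lower half-plane. Its
integral along the real axis vanishes. Passing a point with exponent $\mu$
produces a phase $e^{\pm\ii\pi\mu}$. The positions within one interval
are summed by
$\sum_{j=0}^le^{\pm2\pi\ii gj}
=e^{\pm\ii\pi gl}\sin(\pi g(l+1))/\sin(\pi g)$.
We then integrate over the other points and put
$\hat I(l,n,r,h)=[l]!\,[n]!\,[r]!\,[h]!\,I(l,n,r,h)$. This yields the two
relations
\begin{align}
\hat I(l,n+1,r,h)={}&e^{\mp\ii\pi X}\hat I(l+1,n,r,h)
+e^{\pm\ii\pi X'}\hat I(l,n,r+1,h)\nonumber\\
&-e^{\pm\ii\pi(a+b+g(n+2r+h))}\hat I(l,n,r,h+1),
\label{eq:rel}
\end{align}
where $X=b+g(l+n)$ and $X'=b+g(n+r)$. Because $\sin\pi(X+X')\ne0$, they
can be solved for the first two integrals on the right. By induction on
$l+r$, every $I(l,n,r,h)$ is a linear combination of the integrals
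$F_m=I(0,m,0,N-m)$ with $m\ge n$. The coefficients are independent of $t$
and meromorphic in $(b,g)$.

In $F_m$, write $\xi_j$ for the first $m$ points and $1/(tw_k)$ for the
others. Then $F_m$ equals
$t^{\epsilon_m-\epsilon_N}S_m(b)S_{N-m}(a)/(m!\,(N-m)!)$ times
\begin{equation}
\Big\langle\Big\langle\prod_j(1-t\xi_j)^{a-1}\prod_k(1-tw_k)^{b-1}
\prod_{j,k}(1-t\xi_jw_k)^{2g}\Big\rangle_{N-m;a}\Big\rangle_{m;b},
\label{eq:dbl}
\end{equation}
which is holomorphic for $|t|<1$. We expand the last two products by
Eq.~(\ref{eq:cauchy}) with $v=p(w)$, and average over $w$ by
Eq.~(\ref{eq:kadell}). Since $a+g(N-m-1)=-\delta$, this identifies
(\ref{eq:dbl}) with $f_m(t)$.

Thus $y_n$ and a combination of the functions
$t^{\epsilon_m-\epsilon_N}f_m(t)$ have the same boundary values on $(0,1)$.
Both are locally bounded there, so they agree in the upper half of the
unit disc. Inserting this in Eq.~(\ref{eq:Zy}), we find for small $\phi$
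\begin{equation}
Z_n(\phi)=e^{\ii N(b-1)\phi/2}\sum_{m=n}^N\gamma_{m,n}\,
(-\ii t)^{\epsilon_m}f_m(t),\qquad t=1-e^{-\ii\phi},
\label{eq:gam}
\end{equation}
with $\gamma_{m,n}$ meromorphic in $(b,g)$.

\emph{Step 3: the coefficients.} To determine $\gamma_{m,n}$ it suffices
to consider the open region
\begin{equation}
0<g<\frac1{2N},\qquad -2gm<2b-1<-2g(m-1),
\label{eq:win}
\end{equation}
in which $a,b>0$. Since $\epsilon_{j+1}-\epsilon_j=2b-1+2gj$, the exponent
$\epsilon_m$ is strictly the smallest there. Hence
$\gamma_{m,n}=\lim_{\phi\to0}\phi^{-\epsilon_m}Z_n(\phi)$.

Take the angles in $[-\pi,\pi]$ and label them by increasing modulus.
Configurations with exactly $j>m$ angles in $[-2\phi,2\phi]$ contribute
$O(\phi^{\epsilon_j})$, because each other angle carries an integrable
factor $O(|\theta|^{2b-2+2gj})$. They are therefore negligible. For the
remaining configurations put $\theta_j=\phi x_j$ for $j\le m$. Using
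$|\theta_k-\theta_j|\le2|\theta_k|$ for $j<k$, we see that the rescaled
integrand is bounded by a constant times
\[
\prod_{j\le m}|x_j(1-x_j)|^{b-1}\,|\Delta(x)|^{2g}
\prod_{k>m}|\theta_k|^{2\delta}.
\]
This is integrable by (\ref{eq:win}). By dominated convergence,
\begin{equation}
\gamma_{m,n}=\sum_{l+r=m-n}I_0(l,n,r)\cdot
\frac{(2\pi)^{N-m}}{(N-m)!}\prod_{j=0}^{N-m-1}
\frac{\Gamma(1+2\delta+gj)\,\Gamma(1+g(j+1))}
{\Gamma(1+\delta+gj)^2\,\Gamma(1+g)}.
\label{eq:gam2}
\end{equation}
The second factor is Morris' evaluation \cite[Ch.~4]{ForBook} of the
ordered integral of
$\prod|1-e^{\ii\theta_k}|^{2\delta}\,|\Delta(e^{\ii\theta})|^{2g}$ over
$N-m$ angles. In the first, $I_0(l,n,r)$ is the ordered integral of
$\prod|x_j(1-x_j)|^{b-1}|\Delta(x)|^{2g}$ with $l$, $n$ and $r$ points in
$(-\infty,0)$, $(0,1)$ and $(1,\infty)$.

The integrals $I_0$ obey Eq.~(\ref{eq:rel}) without its last term.
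Therefore $\hat I_0(l+1,n,r)$ and $\hat I_0(l,n,r+1)$ are obtained from
$\hat I_0(l,n+1,r)$ on multiplying by $\sin\pi X'/\sin\pi(X+X')$ and
$\sin\pi X/\sin\pi(X+X')$, respectively. Starting from
$I_0(0,m,0)=S_m(b)/m!$, we get
\begin{equation}
I_0(l,n,r)=\frac{S_m(b)}{m!}\,\frac{[m]!}{[l]!\,[n]!\,[r]!}\,
\frac{\prod_{j=1}^{l}\sin\pi(b+g(m-j))\prod_{j=1}^{r}\sin\pi(b+g(m-j))}
{\prod_{j=n}^{m-1}\sin\pi(2b+g(m-1+j))}.
\label{eq:I0}
\end{equation}

\emph{Step 4: continuation to $b=1$.} Equations (\ref{eq:gam2}) and
(\ref{eq:I0}) show that $\gamma_{m,n}$ is holomorphic on $\Omega$. Only
partitions with at most $N-m$ rows contribute to Eq.~(\ref{eq:f}). For
these, $(-\delta)_\kappa/(-2\delta)_\kappa$ grows at most polynomially in
$|\kappa|$, locally uniformly on $\Omega$. By the bound (\ref{eq:jack}) of
Appendix~\ref{app:est}, $f_m$ converges for small $t$, uniformly on any
given compact subset of $\Omega$. So Eq.~(\ref{eq:gam}) continues along a
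path in $\Omega$ to the point $(1,g)$, for small $\phi$. By analyticity in
$\phi$ it then holds for $0<\phi<t_0$.

At $b=1$ we have $\epsilon_m=e_m$ and $\delta=gm$, and the sum of
(\ref{eq:I0}) over $l+r=m-n$ is $A_{m,n}S_m(1)/m!$. With
$\Gamma_j=\Gamma(1+gj)$, the second factor of Eq.~(\ref{eq:gam2}), divided
by $Z$, telescopes to
\[
\frac{N!\,\Gamma_1^m}{(2\pi)^m(N-m)!}
\prod_{j=0}^{m-1}\frac{\Gamma_j\,\Gamma_{N+j}}{\Gamma_{m+j}\,\Gamma_{N-j}}.
\]
Together with $-\ii t=2\pi s_N/N$, this gives Eq.~(\ref{eq:fin}).
\end{proof}

\section{The bulk limit}
\label{sec:lim}

Fix a compact subset $\mathcal G$ of the half-plane $\re g>0$. From now
on, $C$ denotes constants that depend only on $\mathcal G$. Let $\|z\|$
be the distance from $z\in\mathbb C$ to the nearest integer. For
$0<\eta\le1$, we avoid the small denominators by restricting $g$ to
\begin{equation}
\mathcal D_\eta=\{g\in\mathcal G:\ \|\nu g\|\ge\eta/\nu^2
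\text{ for all integers }\nu\ge1\}.
\end{equation}
At $b=1$, write $f_m(t)=\sum_kB^{(N)}_{m,k}s_N^k$. As $N\to\infty$, we
have $s_N\to s$ and $K_{m,N}\to1$. Moreover,
$N^{-|\kappa|}J_\kappa(N-m)\to1$ by Eq.~(\ref{eq:JN}), and
$(1-t\xi)^{a-1}\to e^{2\pi\ii gs\xi}$ order by order. Hence
$B^{(N)}_{m,k}\to B_{m,k}$. These limits are uniform on $\mathcal D_\eta$.

Put $L=m^2+k$ and $\lambda=e_m+k$, so that $L/C\le\re\lambda\le CL$. In
Appendix~\ref{app:est} we prove that
\begin{equation}
\big|A_{m,n}\,c_m\,K_{m,N}\,B^{(N)}_{m,k}\big|
\le C^L\,\eta^{-C\sqrt L}\,\min(\sqrt L,N)^{-\re\lambda}
\label{eq:main}
\end{equation}
for $g\in\mathcal D_\eta$ and $2\le n\le m\le N$. Consequently, for fixed
$\eta$, the $f_m$ converge in a disc that does not depend on $m$ or $N$.
So Eq.~(\ref{eq:fin}) applies to any given $s$ once $N$ is large. Since
$|s_N|\le s$, its terms are at most $2^{-L}$ as soon as $L$ and $N$ are
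large enough. Dominated convergence gives
\begin{equation}
\lim_{N\to\infty}E^{(N)}_n(s)=\sum_{m\ge n}\sum_{k\ge0}
A_{m,n}\,c_m\,B_{m,k}\,s^{e_m+k}\qquad(n\ge2),
\label{eq:En}
\end{equation}
uniformly on $\mathcal D_\eta$. The bound (\ref{eq:main}) absorbs any
power of $L$. We may therefore form the sum (\ref{eq:G}), sum over $n$,
and differentiate the limiting series with respect to $s$. In particular,
\begin{equation}
P_n(s)=\sum_{m,k}T_{m,k}(s;g),\qquad
|T_{m,k}(s;g)|\le C^L\eta^{-C\sqrt L}L^{-\re\lambda/2}s^{\re\lambda-2},
\qquad g\in\mathcal D_\eta.
\label{eq:Pn}
\end{equation}

Almost every real $g\in\mathcal G$ lies in some $\mathcal D_\eta$. For
such $g$, the left side of Eq.~(\ref{eq:En}) is real and the exponents are
distinct, so every coefficient is real. As $A_{n,n}=1$, it follows that
$B_{n,k}$ is real. For odd $k$ it is also purely imaginary, so this
rational function of $g$ vanishes identically.

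\section{Resonances}
\label{sec:res}

We now prove the theorem for an arbitrary $g_0>0$, taking
$\mathcal G=\{|g-g_0|\le g_0/2\}$. Let $M\ge1$ with $M\notin\Lambda$, and
put
\begin{equation}
d=\min\big(1,\operatorname{dist}(M,\Lambda)\big),\qquad
r=\frac{\min(1,g_0)\,d}{8M},\qquad\eta=\frac r{40}.
\end{equation}
For $|g-g_0|\le2r$, each exponent $\lambda(g)=e_m+k$ differs from
$\lambda(g_0)$ by at most $\lambda(g_0)d/(4M)$. For even $k$,
$\re\lambda(g)$ therefore stays strictly on the same side of $M$
throughout this disc.

There is a circle $|g-g_0|=\rho$, with $r\le\rho\le2r$, that lies in
$\mathcal D_\eta$. Indeed, for given $\nu$ and a given sign, the radii with
$\|\nu(g_0\pm\rho)\|<\eta/\nu^2$ have measure at most
$(\nu r+2)\,2\eta/\nu^3\le6\eta/\nu^2$. The total is $2\pi^2\eta<r$, so we
can choose $\rho$ with $g_0\pm\rho\in\mathcal D_\eta$. The distance from a
real number to the circle is attained at one of these two points, and thus
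the whole circle belongs to $\mathcal D_\eta$.

The holomorphic functions $G_n^{(N)}$ converge uniformly on the circle,
hence also inside it. By Cauchy's formula we may differentiate the limit
twice in $s$, and $P_n(s)$ is holomorphic in the disc. A non-real $g$ has
a neighborhood contained in some $\mathcal D_\eta$, for a suitable
$\mathcal G$. This proves (d).

Let $\Sigma_M(s;g)$ be the finite sum of the terms $T_{m,k}$ with
$\lambda(g_0)<M$. We claim that its poles inside the circle cancel. By
Eq.~(\ref{eq:Pn}), $P_n-\Sigma_M=O(s^{M-2})$ as $s\to0$, uniformly on the
circle. Hence, for every polynomial $q$,
\begin{equation}
\oint q(g)\,\Sigma_M(s;g)\,dg
=-\oint q(g)\,(P_n-\Sigma_M)\,dg=O(s^{M-2}).
\label{eq:resid}
\end{equation}
The left side is a finite sum of residues at rational points. It is thus a
finite combination of functions $s^{\mu-2}(\ln s)^j$ with real $\mu<M$.
Such a combination is $O(s^{M-2})$ only if it vanishes identically. As $q$
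is arbitrary, $\Sigma_M$ has no poles in the disc.

The sum in Eq.~(\ref{eq:Q}) is the difference of two sums $\Sigma_M$, so
it is regular at $g_0$. Expanding $s^{(g-g_0)m(m-1)}$ in powers of $g-g_0$
shows that its value has the stated form. For irrational $g_0$ there is
one regular term, and no logarithm. This proves (a), apart from the case
of integer $\beta$.

Next suppose that $d\ge e^{-\sqrt M}$, so that $\ln(1/\eta)\le C\sqrt M$.
The terms not in $\Sigma_M$ have $\re\lambda>M$ and $L\ge M/C$, whence
$\eta^{-C\sqrt L}\le C^L$. On the circle, Eq.~(\ref{eq:Pn}) then gives
\begin{equation}
|T_{m,k}|\le2^{-L}s^{-2}\big(Cs/\sqrt M\big)^{\re\lambda}.
\end{equation}
For $s\le\sqrt M/C$, these bounds add up to at most
$s^{-2}(Cs/\sqrt M)^M$. Since $P_n-\Sigma_M$ is holomorphic in the disc,
the maximum principle gives Eq.~(\ref{eq:err}) at its center.

A unit interval near $M$ contains $O(\sqrt M)$ points of $\Lambda$, so for
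large $M$ it contains admissible cut-offs. Two points of $\Lambda$ near
$M$ differ by an integer plus $\nu\beta$, with an integer $\nu=O(M)$. If
$\beta$ is not a Liouville number, their distance is bounded below by a
power of $1/M$. All sufficiently large midpoints between consecutive
exponents are then admissible. Each term of the series is a difference of
two remainders (\ref{eq:err}), and absolute convergence follows. This
proves (b).

Finally, let $\beta$ be an integer. All exponents are then integers, also
for odd $k$, and we take $M$ to be a half-integer. For fixed $N$, we apply
the argument of Eq.~(\ref{eq:resid}) to the expansion of $G^{(N)}_n$ in
powers of $s_N$. It shows that the truncated series $\Sigma^{(N)}_M$ is
regular in the disc, and that $G^{(N)}_n=\Sigma^{(N)}_M+O(s^M)$ at $g_0$.
For ordered angles, the joint density is proportional to the entire
function $\prod_{j<k}\sin^\beta((\theta_k-\theta_j)/2)$. It is integrated
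over a product of two simplices whose vertices are linear in $s$. So
$G^{(N)}_n$ is analytic at $s=0$, and $\Sigma^{(N)}_M$ is a polynomial in
$s_N$ of degree less than $M$. By Cauchy's formula on the circle, these
polynomials converge to the truncated series of $G_n$, which therefore
contains no logarithms either. This completes (a). The bound in (c) follows
by subtracting two consecutive remainders (\ref{eq:err}) at $s$ of order
$\sqrt M/C$.

As the estimates are absolutely summable over $n$, the same proof applies
to $R_2$. \qed

\section{Concluding remarks}

The small-spacing expansion of the GUE is thus one member of a family of
convergent series that covers every $\beta>0$. In general there is one
power series for each number $m$ of close levels. When exponents belonging
to different $m$ collide, the poles of their coefficients cancel and may
leave logarithms behind.

The rate in the theorem has the right form. For $\beta=2$, the bound in
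(c) cannot hold with $C$ replaced by a sequence tending to zero. Otherwise
$E_0$ would be an entire function of at most minimal type of order two,
and such a function cannot decay like $\exp(-\pi^2s^2/8)$ along a ray, as
$E_0$ does \cite{Ehrhardt}.

We have not computed the constant $C$, and we do not know whether the
grouping of terms is really necessary for some Liouville numbers. It would
also be interesting to find the degrees of the polynomials
$Q_{n,\lambda}$, and to treat the higher correlation functions of
Refs.~\cite{AN,Fang2} to all orders.

\appendix

\section{Leading terms of the series}
\label{app:lead}

The partitions of $2$ have $J_{(2)}=p_1^2+\alpha p_2$ and
$J_{(1,1)}=p_1^2-p_2$, with norms $2\alpha^2(1+\alpha)$ and
$2\alpha(1+\alpha)$. The corresponding ratios in Eq.~(\ref{eq:B}) are
$\frac14+\frac1{4(1-2gm)}$ and $\frac14+\frac1{4(2m+1)}$. Collecting terms
and applying Eq.~(\ref{eq:kadell}), we obtain
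\begin{align}
B_{m,2}&=-\frac{2\pi^2g^2\,\langle mp_2-p_1^2\rangle_{m;1}}{(2gm-1)(2m+1)}
\nonumber\\
&=-\frac{\pi^2g^2\,m(m-1)(gm+1)(gm-g+1)}
{(2m+1)(2gm-1)(2gm-2g+3)(2gm-3g+2)}.
\end{align}
The first two weights follow from Eq.~(\ref{eq:A}). With $m=n+2$, they
give
\begin{equation}
P_n(s)=\frac{d^2}{ds^2}\Big[c_ms^{e_m}\big(1+B_{m,2}s^2+\dots\big)
+\Big(1-\frac{\tan\pi gm}{\tan\pi g}\Big)c_{m+1}s^{e_{m+1}}+\dots\Big].
\label{eq:lead}
\end{equation}
For nearest neighbors this becomes
\begin{equation}
P_0(s)=\frac{(\pi\beta)^\beta\,\Gamma(1+\frac\beta2)^3}
{\Gamma(1+\beta)\,\Gamma(1+\frac{3\beta}2)}\,s^\beta
\Big[1-\frac{\pi^2\beta^2s^2}{10(2\beta-1)}
-\frac{D\,s^{2\beta+1}}{\cos\pi\beta}+\dots\Big],
\label{eq:P0}
\end{equation}
where
\begin{equation}
D=\frac{(\pi\beta)^{2\beta}\,\Gamma(1+\frac\beta2)\,\Gamma(1+\beta)^4}
{\Gamma(1+2\beta)\,\Gamma(2+2\beta)\,\Gamma(1+\frac{5\beta}2)}.
\end{equation}
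The omitted terms in the bracket start at orders $s^4$, $s^{2\beta+3}$ and
$s^{5\beta+2}$.

These formulas can be checked against known cases. For $\beta=2$ they give
\[
P_0=\frac{\pi^2s^2}3-\frac{2\pi^4s^4}{45}+\dots,\qquad
P_1=\frac{\pi^6s^7}{4050}-\frac{11\pi^8s^9}{496125}+\dots,
\]
in agreement with Ref.~\cite{Grimm}. For $\beta=1$ they give the GOE
series $P_0=\pi^2s/6-\pi^4s^3/60+\pi^4s^4/270+\dots$ \cite{Mehta}. For
$R_2$, the factor $1/\cos\pi\beta$ in Eq.~(\ref{eq:P0}) is replaced by
$1/\cos\pi\beta-1$, which reproduces the first corrections of
Refs.~\cite{Fang1,Fang2}. At $\beta=1/2$ we have $D=\pi^3/80$. The two
poles in Eq.~(\ref{eq:P0}) then cancel, and the bracket becomes
$1+\frac{\pi^2}{40}s^2\ln s+O(s^2)$, as found in Ref.~\cite{Fang2}.

\section{Growth of the coefficients}
\label{app:est}

Here we prove Eq.~(\ref{eq:main}). We write $(x)_k=x(x+1)\cdots(x+k-1)$
and use repeatedly that $(x)_k/k!\le z^{-k}(1-z)^{-x}$ for $x\ge0$ and
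$0<z<1$.

\emph{Jack polynomials.} If $|u_r|\le U$ and $|v_r|\le V$ for all $r$,
then for $g\in\mathcal G$
\begin{equation}
\sum_{|\kappa|=k}\Big|\frac{J_\kappa(u)J_\kappa(v)}{j_\kappa}\Big|
\le C^k\,\frac{\sqrt{(U^2)_k\,(V^2)_k}}{k!}.
\label{eq:jack}
\end{equation}
To see this, let $H_\kappa$ be the product of the hook lengths, and first
take $\alpha\in[1,2]$. Equation (\ref{eq:cauchy}) with $v=\bar u$ has
non-negative terms, so
\[
|J_\kappa(u)|^2\le j_\kappa\,(U^2)_k/k!\le4^kH_\kappa^2\,(U^2)_k/k!.
\]
For fixed $u$, $J_\kappa(u)$ is a polynomial in $\alpha$ of degree at most
$k$. Bernstein's inequality for the growth of a polynomial outside an
interval extends this bound to all $1/\alpha\in\mathcal G$, at the cost of
a factor $C^k$. There we also have $|j_\kappa|\ge C^{-k}H_\kappa^2$,
because $\re\alpha$ is bounded below. Since there are at most $2^k$
partitions of $k$, Eq.~(\ref{eq:jack}) follows.

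\emph{Small denominators.} For $g\in\mathcal D_\eta$ and $|\kappa|=k$,
\begin{equation}
\Big|\frac{(-gm)_\kappa}{(-2gm)_\kappa}\Big|\le C^k\eta^{-C\sqrt k}.
\label{eq:ratio}
\end{equation}
Row $i$ of $\kappa$, of length $\ell$, contributes
$\prod_{j=0}^{\ell-1}|j-y|/|j-x|$. Here $x=g\nu$ with $\nu=2m+i-1$, and
$|y|\le|x|$. If $\ell\le|x|/2$, each factor is at most $3$. Otherwise the
numerator is at most $(3\ell)^\ell$. Ordering the integers by their
distance from $x$ shows that the denominator is at least
$\|x\|(\ell-1)!/2^{\ell-1}$. Such a row therefore contributes at most
$(12e)^\ell\nu^2/\eta$. It satisfies
$i^2\le i\nu<2i\ell/|g|\le2k/|g|$, so there are at most $C\sqrt k$ rows of
this kind, each with $\nu\le Ck$. This gives Eq.~(\ref{eq:ratio}).

\emph{The series $f_m$ at $b=1$.} Put $R=\frac12\min(\sqrt L,N)$ and let
$j\le k$. The product $\prod(1-t\xi_i)^{a-1}$ is majorized by
$(1-t)^{-CmN}$. Taking $z=R/N$, we bound its coefficient of $t^j$ by
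$(N/R)^je^{CmR}\le C^L(N/R)^j$. For the sum over $\kappa$ in
Eq.~(\ref{eq:f}) we use Eqs.~(\ref{eq:jack}) and (\ref{eq:ratio}) with
$U=2m$ and $V=N$, together with
\[
(4m^2)_j/j!\le2^{4m^2+j},\qquad (N^2)_j/j!\le(N/R)^{2j}e^{2R^2}.
\]
Its coefficient of $t^j$ is thus at most $C^L\eta^{-C\sqrt L}(N/R)^j$.

By Stirling's formula, $\ln\Gamma(c+gj)=gj\ln m+O(m)$ for $c=1,2$ and
$0\le j\le2m$. This gives $\ln S_m(1)=O(m^2)$. Since
$|\Delta(\xi)^{2g}|\le1$, the average $\langle\,\cdot\,\rangle_{m;1}$ costs
at most a factor $C^{m^2}$, also for complex $g$. Altogether,
\begin{equation}
|B^{(N)}_{m,k}|\le C^L\eta^{-C\sqrt L}\min(\sqrt L,N)^{-k}.
\label{eq:Bbound}
\end{equation}

\emph{The prefactors.} The same form of Stirling's formula, applied to
Eq.~(\ref{eq:cm}), gives
\[
|c_m|\le C^{m^2}m^{-\re e_m}\le C^LL^{-\re e_m/2}.
\]
The second inequality uses $L/m^2\le\exp(k/m^2)$. The logarithm of the
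$j$th gamma quotient in Eq.~(\ref{eq:K}), including the power of $gN$, is
\[
g\int_{-j}^{j}\big[\psi(1+g(N+y))-\ln(gN)\big]\,dy
=g\int_{-j}^{j}\big[\ln(1+y/N)+O(1)\big]\,dy=O(j),
\]
where $\psi=\Gamma'/\Gamma$ and $j<N$. Hence $|K_{m,N}|\le C^{m^2}$.
Finally, each term of $A_{m,n}$ is a quotient of at most $5m$ factors
$\sin(\pi g\nu)$ by equally many, with $\nu\le2m$. Their moduli lie between
$2\|\nu g\|\ge\eta/(2m^2)$ and $e^{Cm}$, so
$|A_{m,n}|\le C^{m^2}\eta^{-Cm}$. Multiplying these three bounds with
Eq.~(\ref{eq:Bbound}) yields Eq.~(\ref{eq:main}).

\begin{thebibliography}{99}
\small
\bibitem{Dyson} F.~J. Dyson, J. Math. Phys. \textbf{3}, 140 (1962).
\bibitem{Mehta} M.~L. Mehta, \emph{Random Matrices}, 3rd ed. (Elsevier,
Amsterdam, 2004).
\bibitem{ForBook} P.~J. Forrester, \emph{Log-Gases and Random Matrices}
(Princeton University Press, 2010).
\bibitem{KS} R. Killip and M. Stoiciu, Duke Math. J. \textbf{146}, 361
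(2009).
\bibitem{VV} B. Valk\'o and B. Vir\'ag, Invent. Math. \textbf{177}, 463
(2009).
\bibitem{Nakano} F. Nakano, J. Stat. Phys. \textbf{156}, 66 (2014).
\bibitem{JMMS} M. Jimbo, T. Miwa, Y. M\^ori, and M. Sato, Physica D
\textbf{1}, 80 (1980).
\bibitem{BTW} E.~L. Basor, C.~A. Tracy, and H. Widom, Phys. Rev. Lett.
\textbf{69}, 5 (1992).
\bibitem{Grimm} U. Grimm, \emph{Level-spacing distributions of the Gaussian
unitary random matrix ensemble}, arXiv:cond-mat/0211279.
\bibitem{Mehta92} M.~L. Mehta, Z. Phys. B \textbf{86}, 285 (1992).
\bibitem{GIL} O. Gamayun, N. Iorgov, and O. Lisovyy, J. Phys. A
\textbf{46}, 335203 (2013).
\bibitem{LNR} O. Lisovyy, H. Nagoya, and J. Roussillon, \emph{Irregular
conformal blocks and connection formulae for Painlev\'e V functions},
arXiv:1806.08344.
\bibitem{Bornemann} F. Bornemann, Markov Process. Related Fields
\textbf{16}, 803 (2010).
\bibitem{For92} P.~J. Forrester, Nucl. Phys. B \textbf{388}, 671 (1992).
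\bibitem{Ha} Z.~N.~C. Ha, Nucl. Phys. B \textbf{435}, 604 (1995).
\bibitem{QV} Y. Qu and B. Valk\'o, \emph{On the pair correlation function
of the Sine$_\beta$ process}, arXiv:2509.15446.
\bibitem{AN} T. Assiotis and J. Najnudel, \emph{Moments of C$\beta$E field
partition function, Sine$_\beta$ correlations and stochastic zeta},
arXiv:2602.08739.
\bibitem{Fang1} W. Fang, \emph{Second-order fusion asymptotics for
Sine$_\beta$ correlation functions}, arXiv:2608.23742.
\bibitem{Fang2} W. Fang, \emph{Critical and subcritical fusion asymptotics
for Sine$_\beta$ correlation functions}, arXiv:2609.07239.
\bibitem{Fang3} W. Fang, \emph{Fourth-order fusion asymptotics for
Sine$_\beta$ correlation functions}, arXiv:2609.11543.
\bibitem{LQVV} Y. Li, Y. Qu, B. Valk\'o, and B. Vir\'ag, \emph{Analyticity
of Sine$_\beta$ pair correlations}, arXiv:2611.26344.
\bibitem{DF} V.~S. Dotsenko and V.~A. Fateev, Nucl. Phys. B \textbf{240},
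312 (1984); \textbf{251}, 691 (1985).
\bibitem{Mimachi} K. Mimachi, \emph{The connection problem associated with
a Selberg type integral and the $q$-Racah polynomials}, arXiv:0710.2167.
\bibitem{FR} P.~J. Forrester and E.~M. Rains, Commun. Math. Phys.
\textbf{309}, 771 (2012).
\bibitem{FK} P.~J. Forrester and J.~P. Keating, Commun. Math. Phys.
\textbf{250}, 119 (2004).
\bibitem{IO} H. Itoyama and T. Oota, Nucl. Phys. B \textbf{838}, 298
(2010).
\bibitem{Stanley} R.~P. Stanley, Adv. Math. \textbf{77}, 76 (1989).
\bibitem{Macdonald} I.~G. Macdonald, \emph{Symmetric Functions and Hall
Polynomials}, 2nd ed. (Oxford University Press, 1995), Sec.~VI.10.
\bibitem{KnopSahi} F. Knop and S. Sahi, Invent. Math. \textbf{128}, 9
(1997).
\bibitem{Kadell} K.~W.~J. Kadell, Adv. Math. \textbf{130}, 33 (1997).
\bibitem{Ehrhardt} T. Ehrhardt, Commun. Math. Phys. \textbf{262}, 317
(2006).
\end{thebibliography}

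\end{document}
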